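\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{recalltheorem}{Theorem~\ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\rk}{rk}

\title{Log-concavity of the Alexander polynomial by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox conjectured in 1962 that the coefficients of the Alexander polynomial of an alternating link are unimodal in absolute value. For special alternating links, Hafner, M\'esz\'aros, and Vidinas showed that they are log-concave with no internal zeros. Their proof rests on the theory of Lorentzian polynomials, and later proofs rest on the Alexandrov--Fenchel inequality or on algebraic geometry.

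We give a short elementary proof. Starting from the spanning tree formula for the Alexander polynomial, it uses only shortest paths in a plane graph and linear algebra. The inequality comes from one identity between quadratic forms, together with the fact that $s+1$ homogeneous linear equations in $s+2$ unknowns have a nonzero solution.
\end{abstract}

\section{Introduction}

The Alexander polynomial $\Delta_L(t)$ is an isotopy invariant of an oriented link $L$, defined up to a factor $\pm t^k$ \cite{Alexander}. When $L$ is alternating, this factor can be chosen so that $\Delta_L(-t)$ has nonnegative coefficients \cite{Crowell}, and we always make such a choice. Fox proposed that these coefficients first rise and then fall:

\begin{conjecture}[\cite{Fox}]
For every alternating link $L$, the coefficient sequence of $\Delta_L(-t)$ is unimodal.
\end{conjecture}

Early cases are due to Hartley \cite{Hartley} for two-bridge knots, to Murasugi \cite{Murasugi} for certain algebraic links, and to Ozsv\'ath and Szab\'o \cite{OS} in genus two. Stoimenow \cite{Stoimenow} conjectured that the sequence is even \textbf{log-concave}, meaning that $N_k^2\geq N_{k-1}N_{k+1}$ for any three consecutive terms.

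\medskip

This paper gives a new proof of the theorem of Hafner, M\'esz\'aros, and Vidinas:

\begin{theorem}[{\cite[Theorem 1.2]{HMV}}]\label{main}
If $L$ is a special alternating link, then the coefficient sequence of $\Delta_L(-t)$ is log-concave and has no internal zeros. It is therefore unimodal.
\end{theorem}

The proofs known to us all draw the inequality from a substantial general theory. The proof in \cite{HMV} uses three results of Br\"and\'en and Huh \cite{BH} on Lorentzian polynomials, as well as a lemma of Br\"and\'en, Leake, and Pak \cite{BLP} that depends on the theory of operators preserving the Lorentzian property. Gao and Yuan \cite{GY} express the coefficients as mixed volumes and apply the Alexandrov--Fenchel inequality. Setiabrata \cite{Setiabrata} expresses them, through a Gr\"obner degeneration, as the bidegrees of an irreducible variety. These last two papers treat all flat vector arrangements, a generality that we do not attempt. K\'alm\'an, M\'esz\'aros, and Postnikov \cite{KMP} gave another proof of the weaker trapezoidal property.

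We keep the outline of \cite{HMV}: refine $\Delta_L(-t)$ to a multivariate polynomial with coefficients $0$ and $1$, and then identify variables until two remain. The new ingredient is a direct proof, by counting dimensions, that identifying two variables preserves the relevant signature condition (Lemma \ref{merge}). With it, we need no $M$-convexity, no theorem on Lorentzian polynomials, and no convex or algebraic geometry. Apart from textbook facts, the only result we use without proof is the spanning tree formula of Murasugi and Stoimenow, which takes the place of Crowell's model in \cite{HMV}. The origins of each lemma are given where it appears.

\bigskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:background} recalls the spanning tree formula and fixes notation. Section \ref{sec:model} rewrites the formula as a count of lattice points. Section \ref{sec:results} shows that such counts are log-concave and deduces Theorem \ref{main}.

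\section{Background}\label{sec:background}

We recall special alternating links and the formula for their Alexander polynomials, and then name the signature condition that we will follow through the proof. Graphs may have loops and multiple edges, and plane graphs are drawn on the sphere.

\subsection{Special alternating links}
Let $G$ be a connected plane bipartite graph with black and white vertices. Replace each vertex by a disk and each edge by a half-twisted band, with all twists of the same handedness. The resulting surface is orientable, and its oriented boundary is a link $L_G$. The \textbf{special alternating links} are the links obtained in this way. The two choices of handedness give the positive and the negative link of $G$, which have the same Alexander polynomial. (If $G$ is allowed to be disconnected, one also obtains split links, for which $\Delta_L=0$ and there is nothing to prove.)

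\subsection{The Murasugi--Stoimenow model}\label{sec:MS}
Let $D$ be the planar dual of $G$. Suppose that $D$ has $d+1$ vertices, and fix one of them as the root $r$. The faces $F_1,\dots,F_n$ of $D$ correspond to the vertices of $G$. We number them so that $F_1,\dots,F_l$ are black and the others are white.

A \textbf{dart} is an edge of $D$ together with a direction, and $\bar e$ denotes the reverse of the dart $e$. An \textbf{oriented spanning tree} is a set of $d$ darts whose edges form a spanning tree. It is an \textbf{arborescence} if all of its darts point away from $r$.

\begin{theorem}[{\cite[Theorem 2]{MS}}]\label{MS}
Up to a power of $t$, we have $\Delta_{L_G}(-t)=\sum_A t^{k(A)}$. Here $A$ runs over the arborescences of $D$, and $k(A)$ is the number of darts of $A$ that have a black face on their left.
\end{theorem}

In the usual wording, each edge of $D$ is directed so that its black face is on the left, and $k$ counts the edges of a spanning tree that must be reversed to direct the tree toward $r$. The formula is the matrix-tree expansion of $\det(V+tV^{T})$, where the Seifert matrix $V$ is, up to sign, the reduced Laplacian of this digraph.

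\subsection{Hyperbolic functions}
Let $\N=\{0,1,2,\dots\}$, let $\ee_i$ be the $i$th standard basis vector, and put
\[
S_n^d=\{\alpha\in\N^n:\alpha_1+\dots+\alpha_n=d\}.
\]
A real quadratic form has at most one positive eigenvalue if and only if it is nonpositive on some hyperplane through the origin. This happens if and only if it is positive definite on no two-dimensional subspace.

\begin{definition}
A function $\varphi\colon S_n^d\to\R_{>0}$ is \textbf{hyperbolic} if, for every $\alpha\in S_n^{d-2}$, the quadratic form
\[
H^\varphi_\alpha(y)=\sum_{i,j=1}^n\varphi(\alpha+\ee_i+\ee_j)\,y_iy_j
\]
has at most one positive eigenvalue. For $d<2$ the condition is empty.
\end{definition}

In the language of \cite{BLP,HMV}, this says that $\sum_\alpha\varphi(\alpha)\mathbf{x}^\alpha$ is denormalized Lorentzian with all coefficients positive. We will use nothing beyond the definition.

\section{A lattice point model for the Alexander polynomial}\label{sec:model}

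We keep the notation of Section \ref{sec:MS}. The \textbf{type} of an oriented spanning tree $T$ is the vector $\alpha(T)\in S_n^d$ whose $i$th entry is the number of darts of $T$ that have $F_i$ on their left. The following lemma lets us count types instead of arborescences.

The statement is known. It is a case of a result of K\'alm\'an \cite[proof of Theorem 10.1]{Kalman}, which is also used in \cite{HMV}. In dual terms, it is the planar Bernardi bijection between spanning trees and break divisors \cite{BW,Yuen}. We give a direct proof, which borrows from \cite{ABKS,KMP} the idea of matching each tree with a point in a tile.

\begin{lemma}\label{types}
For every oriented spanning tree $T$ of $D$, exactly one arborescence has the same type as $T$.
\end{lemma}

\begin{proof}
The \emph{perimeter} of a face, with respect to a real function $\omega$ on darts, is the sum of $\omega$ over the darts that have this face on their right. These darts form a closed walk. If $\omega$ is \emph{antisymmetric}, that is, if $\omega(\bar e)=-\omega(e)$ for all $e$, then the sum of $\omega$ along a directed cycle equals the total perimeter of the faces to the right of the cycle.

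To each oriented spanning tree $T$ we attach a length function $\ell_T$ on darts. For $e\in T$, set $\ell_T(e)=0$ and $\ell_T(\bar e)=1$. Any other dart $e$ closes a cycle with the tree. Direct this cycle along $e$, and let $\ell_T(e)$ be the fraction of the $n$ faces that lie to its left. Then $\ell_T(e)+\ell_T(\bar e)=1$ for all $e$, and $0<\ell_T(e)<1$ off the tree. Moreover,
\begin{equation}\label{perimeter}
\text{the $\ell_T$-perimeter of $F_i$ equals }\ \alpha(T)_i+\frac{n-1}{n}.
\end{equation}
Indeed, the edges of the tree contribute $\alpha(T)_i$. The edges off the tree are dual to a spanning tree of $G$. Each of them that borders $F_i$ contributes the fraction of the faces lying in the corresponding branch of this dual tree at $F_i$, and these branches partition the other $n-1$ faces.

\smallskip
\emph{Existence.} Let $p(v)$ be the $\ell_T$-length of a shortest directed path from $r$ to $v$, and let $A$ be an arborescence of shortest paths. For a dart $e$ from $u$ to $v$, put
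\[
\ell(e)=\ell_T(e)+p(u)-p(v).
\]
Then $\ell$ is nonnegative, vanishes on $A$, satisfies $\ell(e)+\ell(\bar e)=1$, and has the same perimeters as $\ell_T$. Hence $\omega=\ell-\ell_A$ is antisymmetric and vanishes on $A$. By \eqref{perimeter}, its perimeters are the integers $\alpha(T)_i-\alpha(A)_i$. For a dart $e$ off the tree $A$, summing along the cycle that $e$ closes shows that $\omega(e)$ is an integer. But $0\leq\ell(e)\leq1$ and $0<\ell_A(e)<1$, so $\omega(e)=0$. Thus $\omega=0$ and $\alpha(A)=\alpha(T)$.

\smallskip
\emph{Uniqueness.} Let $A$ and $B$ be arborescences of the same type. By \eqref{perimeter}, the antisymmetric function $\omega=\ell_A-\ell_B$ has all perimeters zero, so it sums to zero along every cycle. Hence there is a function $h$ on the vertices with $h(r)=0$ and $\omega(e)=h(v)-h(u)$ for every dart $e$ from $u$ to $v$. Since $\omega\leq0$ on $A$, we have $h\leq0$. Since $\omega\geq0$ on $B$, we have $h\geq0$. So $\ell_A=\ell_B$, and comparing zero sets gives $A=B$.
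\end{proof}

The types that occur have a description in terms of linear algebra.

\begin{definition}\label{rank}
Let $W_1,\dots,W_n$ be subspaces of a $d$-dimensional real vector space $W$. For $\alpha\in\N^n$, an \textbf{$\alpha$-list} consists of $\alpha_i$ vectors from $W_i$ for each $i$. We write $\rk(\alpha)$ for the largest dimension of the span of an $\alpha$-list.
\end{definition}

For the graph $D$, let $W$ be the space of vectors in $\R^{V(D)}$ with coordinate sum zero. Assign the vector $\ee_v-\ee_u\in W$ to a dart from $u$ to $v$. Let $W_i$ be spanned by the vectors of the darts that have $F_i$ on their left.

\begin{theorem}\label{model}
For these subspaces, up to a power of $t$,
\[
\Delta_{L_G}(-t)=\sum_{\alpha\in S_n^d,\ \rk(\alpha)=d}t^{\alpha_1+\dots+\alpha_l}.
\]
\end{theorem}

\begin{proof}
Let $\alpha\in S_n^d$. The determinant is multilinear, so $\rk(\alpha)=d$ if and only if some $\alpha$-list chosen from the given spanning vectors of the $W_i$ is a basis of $W$. The vectors of $d$ darts form a basis exactly when the darts form an oriented spanning tree. Thus $\rk(\alpha)=d$ if and only if $\alpha$ is the type of an oriented spanning tree. By Lemma \ref{types}, each such $\alpha$ is the type of exactly one arborescence $A$, and $k(A)=\alpha_1+\dots+\alpha_l$. Now apply Theorem \ref{MS}.
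\end{proof}

\section{The lattice point counts are log-concave}\label{sec:results}

Graphs play no part in the next statement, which is the goal of this section.

\begin{theorem}\label{slices}
Let $W_1,\dots,W_n$ be as in Definition \ref{rank}, and let $1\leq l<n$. Let $N_k$ be the number of $\alpha\in S_n^d$ with $\rk(\alpha)=d$ and $\alpha_1+\dots+\alpha_l=k$. Then
\[
N_iN_j\geq N_{i-1}N_{j+1}\qquad\text{for all }1\leq i\leq j\leq d-1.
\]
\end{theorem}

We first approximate the indicator function of the set $\{\rk=d\}$ by hyperbolic functions. We then merge coordinates, two at a time.

\subsection{A hyperbolic weight}
The weight below and the computation of its quadratic forms are adapted from the treatment of the Potts model by Br\"and\'en and Huh \cite[Section 4.3]{BH}.

\begin{lemma}\label{weight}
For $0<q<1$, the function $\varphi(\alpha)=q^{d-\rk(\alpha)}$ on $S_n^d$ is hyperbolic.
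\end{lemma}

\begin{proof}
Fix $\alpha\in S_n^{d-2}$. Choose an $\alpha$-list and two more vectors from each $W_i$, in such a way that every sublist of the combined list has the largest rank possible. This asks that finitely many nonzero polynomials (minors) not vanish, so it can be done. Let $U$ be the span of the $\alpha$-list, and let $\overline W_i$ be the image of $W_i$ in $W/U$. By our choice, $\rk(\alpha+\ee_i+\ee_j)-\rk(\alpha)$ is the largest dimension of the span of one vector from $\overline W_i$ and one from $\overline W_j$. Therefore
\[
\rk(\alpha+\ee_i+\ee_j)=\rk(\alpha)+\delta_i+\delta_j-\varepsilon_{ij},
\]
where $\delta_i=\min(1,\dim\overline W_i)$, and where $\varepsilon_{ij}$ is $1$ if $\overline W_i$ and $\overline W_j$ are the same line and $0$ otherwise. Put $z_i=q^{-\delta_i}y_i$. Since $q^{\varepsilon_{ij}}=1-(1-q)\varepsilon_{ij}$, we obtain
\[
H_\alpha^\varphi(y)=q^{d-\rk(\alpha)}\Bigg[\Big(\sum_i z_i\Big)^2-(1-q)\sum_{\Lambda}\Big(\sum_{i:\,\overline W_i=\Lambda}z_i\Big)^2\Bigg],
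\]
where $\Lambda$ runs over the distinct lines among the $\overline W_i$. This is nonpositive on the hyperplane $\sum_iz_i=0$.
\end{proof}

\subsection{Merging two coordinates}
The next lemma is the case of positive coefficients of \cite[Lemma 4.8]{BLP}. The proof we give appears to be new. It can be seen as a discrete counterpart of the proof, by integration by parts, of Pr\'ekopa's theorem that marginals of log-concave functions are log-concave; compare \cite{BBN}.

\begin{lemma}\label{merge}
Let $n\geq3$. If $\varphi\colon S_n^d\to\R_{>0}$ is hyperbolic, then so is the function $\psi\colon S_{n-1}^d\to\R_{>0}$ given by
\[
\psi(\gamma,m)=\sum_{k=0}^m\varphi(\gamma,k,m-k),\qquad\gamma\in\N^{n-2}.
\]
\end{lemma}

\begin{proof}
Fix $(\gamma,s)\in S_{n-1}^{d-2}$. Write $H=H^\psi_{(\gamma,s)}$, and write $H_k=H^\varphi_{(\gamma,k,s-k)}$ for $0\leq k\leq s$. For $x\in\R^{n-2}$, set
\[
a_k=\varphi(\gamma,k,s+2-k),\qquad
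b_k=\sum_ix_i\,\varphi(\gamma+\ee_i,k,s+1-k),\qquad
c_k=\sum_{i,j}x_ix_j\,\varphi(\gamma+\ee_i+\ee_j,k,s-k).
\]
By definition,
\begin{align*}
H(x,z)&=\sum_{k=0}^{s}c_k+2z\sum_{k=0}^{s+1}b_k+z^2\sum_{k=0}^{s+2}a_k,\\
H_k(x,u,v)&=c_k+2ub_{k+1}+2vb_k+u^2a_{k+2}+2uv\,a_{k+1}+v^2a_k.
\end{align*}
Introduce $s$ new variables $p_1,\dots,p_s$, and put $p_0=0$ and $p_{s+1}=z$. Then
\begin{equation}\label{identity}
\sum_{k=0}^sH_k(x,\,p_{k+1},\,z-p_k)=H(x,z)+\sum_{k=1}^{s+1}a_k\,(p_k-p_{k-1})^2.
\end{equation}
To check this, collect terms on the left. The coefficient of $c_k$ is $1$, and that of $b_k$ is $2p_k+2(z-p_k)=2z$. The coefficients of $a_0$ and $a_{s+2}$ are both $z^2$. For $1\leq k\leq s+1$, the coefficient of $a_k$ is
\[
p_{k-1}^2+2p_k(z-p_{k-1})+(z-p_k)^2=z^2+(p_k-p_{k-1})^2.
\]
At the ends of these ranges, the terms absent from the sum are multiples of $p_0$ or of $z-p_{s+1}$, and so are zero.

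Suppose that $H$ is positive definite on a two-dimensional subspace $P$. Let $((x,z),p_1,\dots,p_s)$ range over the space $P\times\R^s$, which has dimension $s+2$. As every $a_k$ is positive and $p_0=0$, the right side of \eqref{identity} is positive definite on this space. On the other hand, each $H_k$ is nonpositive on some hyperplane. Requiring $(x,p_{k+1},z-p_k)$ to lie in that hyperplane for $k=0,\dots,s$ imposes only $s+1$ homogeneous linear equations. They have a nonzero solution, at which the left side of \eqref{identity} is nonpositive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}]
Let $0<q<1$, and start from the hyperbolic function of Lemma \ref{weight}. Hyperbolicity does not depend on the order of the coordinates. We may therefore apply Lemma \ref{merge} repeatedly, merging the first $l$ coordinates into one and the remaining coordinates into another. The result is the hyperbolic function on $S_2^d$ whose value at $(k,d-k)$ is
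\[
N_k(q)=\sum_{\alpha\in S_n^d,\ \alpha_1+\dots+\alpha_l=k}q^{d-\rk(\alpha)}>0.
\]
For $1\leq k\leq d-1$, its quadratic form at $(k-1,d-k-1)$ has matrix
\[
\begin{pmatrix}N_{k+1}(q)&N_k(q)\\ N_k(q)&N_{k-1}(q)\end{pmatrix}.
\]
This matrix has positive entries and is not positive definite, so its determinant is nonpositive. Thus the ratios $N_k(q)/N_{k-1}(q)$ weakly decrease in $k$, and $N_i(q)N_j(q)\geq N_{i-1}(q)N_{j+1}(q)$ for $1\leq i\leq j\leq d-1$. Finally, $N_k(q)\to N_k$ as $q\to0$.
\end{proof}

\subsection{Log-concavity for special alternating links}
Combining Theorems \ref{model} and \ref{slices} gives the main result.

\begin{recalltheorem}
If $L$ is a special alternating link, then the coefficient sequence of $\Delta_L(-t)$ is log-concave and has no internal zeros. It is therefore unimodal.
\end{recalltheorem}

\begin{proof}
Write $L=L_G$. If $G$ is a single vertex, then $L$ is the unknot and $\Delta_L=1$. Otherwise both colors occur, so $1\leq l<n$. By Theorem \ref{model}, the coefficients of $\Delta_L(-t)$ are the numbers $N_0,\dots,N_d$ of Theorem \ref{slices}. Taking $i=j$ there gives log-concavity. An internal zero would lie in a run $N_i=\dots=N_j=0$ with $N_{i-1}N_{j+1}>0$, which the same theorem rules out. The nonzero coefficients are thus consecutive, and their successive ratios weakly decrease, so the sequence is unimodal.
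\end{proof}

\end{document}
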